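\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\MA}{{\rm MA}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Rigid ideals from a self-coding product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an ideal $I$ on $\kappa$ \emph{rigid} when the identity is the only
automorphism of $\mathcal P(\kappa)/I$. Cody and Eskew used an almost-huge
cardinal to force $\GCH$ together with a rigid saturated ideal on $\mu^+$,
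for $\mu$ regular and uncountable. We give a short proof from the same large
cardinal which treats all regular $\mu$ at once, including $\omega$. It uses
a suborder of a product of Levy collapses, defined by a single clause. One
$\Delta$-system lemma gives both the chain condition of this forcing and the
uniqueness of its generic filter.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a $\kappa$-complete ideal on $\kappa$. It is \emph{saturated} when
$\mathcal P(\kappa)/I$ is $\kappa^+$-c.c., and \emph{rigid} when this algebra
has no automorphism besides the identity. By work of Woodin \cite{Woodin},
sharpened by Larson \cite{Larson}, saturation implies rigidity for ideals on
$\omega_1$ in models of $\MA_{\omega_1}$. The continuum hypothesis fails in
those models. Cody and Eskew \cite[Theorem 3]{CE} showed that $\GCH$ is
compatible with a rigid saturated ideal on the successor of an uncountable
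regular cardinal. The purpose of this article is to give a simpler proof of
their theorem, in the following form.

\begin{theorem}\label{main}
Let $\kappa$ be almost-huge and let $\mu<\kappa$ be an infinite regular
cardinal. Some ${<}\mu$-closed poset forces that $\kappa=\mu^+=2^\mu$, that
$2^\kappa=\kappa^+$, and that $\kappa$ carries a normal rigid saturated
ideal. If $\GCH$ holds in the ground model, then it holds in the extension.
\end{theorem}

The proof in \cite{CE} also starts from a model of $\GCH$. In
Section~\ref{sec:gch} we determine exactly how much of that assumption is
needed.

Two earlier constructions should be compared with ours. Both obtain rigidity
from a forcing whose extensions contain just one generic filter. In \cite{CE},
a universal collapse in the style of Kunen \cite{Kunen} is followed by a
club-shooting forcing, modeled on that of Friedman and Magidor \cite{FM},
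which writes the generic into a pattern of stationary sets. The pattern comes
from coherent diamond sequences, and successors of singular cardinals need a
separate argument using the Erd\H os--Rado theorem.

The closest work is Eskew's sequel \cite{E1}. There a generic is recorded by
the choice of which collapses $\Col(\alpha,{<}\kappa)$ to force with, and it
is read back through a splitting property. We take both of these ideas from
him. His rigid collapse is built for a Mahlo cardinal in $\omega$ stages, each
an Easton product which codes the generic of the stage before. The limit is
obtained by reordering a product according to what the finite stages force,
and its closure and projection properties are proved by induction on the
stages. From a huge cardinal he obtains rigid saturated ideals at many
cardinals simultaneously, $\omega_1$ among them. We do not reprove that global
result.

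Our argument differs in two ways. First, the coding has no stages. We give
each possible entry $t$ of a condition its own factor in the product, and
allow a condition to use that factor only if it contains $t$. The order is
still reverse inclusion, so lower bounds are unions and restriction to
$V_\kappa$ is intersection. Second, we use supports of size ${<}\mu$, so that
inaccessibility suffices throughout. This matters for Theorem~\ref{main},
because the target of an almost-huge embedding need not be Mahlo. With these
supports the tail of the product is no longer highly closed, which is the
property used for decoding in \cite{E1}. Lemma~\ref{decode} does without it by
amalgamating conditions only on the root of a $\Delta$-system.

The remaining ingredients are known, and we include the short proofs. Products
of collapses with small support were used to force saturated ideals by Shioya
\cite{Shioya} and Tsukuura \cite{Tsukuura}, and the double $\Delta$-system
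argument of Lemma~\ref{delta} appears in \cite{Tsukuura}. Lemma~\ref{project}
adapts Shioya's use of Laver's term forcing. The method of lifting an
almost-huge embedding is Magidor's (see \cite{Foreman}). The computation of the
quotient algebra is a special case of Foreman's duality theorem
\cite{Duality}, which is applied in \cite{CE}; here we check it directly.

Section~\ref{sec:prelim} lists the standard facts we need. We construct the
forcing in Section~\ref{sec:collapse} and prove Theorem~\ref{main} in
Section~\ref{sec:ideal}.

\section{Preliminaries}\label{sec:prelim}

For regular $\alpha$, the Levy collapse $\Col(\alpha,{<}\lambda)$ consists of
the partial functions $q$ on $\lambda\times\alpha$ of size ${<}\alpha$ with
$q(\gamma,i)<\gamma$, ordered by reverse inclusion. It is ${<}\alpha$-closed.
If $\lambda>\alpha$ is inaccessible, it is $\lambda$-c.c.\ and forces
$\lambda=\alpha^+$.

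A map $\pi:\P\to\Q$ is a \emph{projection} if it preserves the order and the
top element, and whenever $q\le\pi(p)$ there is $p'\le p$ with
$\pi(p')\le q$. The next fact is basic forcing theory; see \cite{Cummings}.

\begin{fact}\label{forcing}
Let $\lambda$ be regular and uncountable, and let $\P$ be $\lambda$-c.c.
\begin{enumerate}
\item Suppose $\pi:\P\to\Q$ is a projection, $K\subseteq\Q$ is generic over
$V$, and $\R=\pi^{-1}[K]$. Then $\R$ is $\lambda$-c.c.\ in $V[K]$. If
$G\subseteq\R$ is generic over $V[K]$, then $G$ is $\P$-generic over $V$,
$\pi[G]$ generates $K$, and $V[K][G]=V[G]$.
\item Suppose $M$ is an inner model with $\P\in M$ and
$M^{<\lambda}\subseteq M$. If $G\subseteq\P$ is generic over $V$, then $M[G]$
is closed under ${<}\lambda$-sequences in $V[G]$.
\end{enumerate}
\end{fact}

A cardinal $\kappa$ is \emph{almost-huge} if it is the critical point of an
elementary embedding $j:V\to M$ with $M$ transitive and
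$M^{<j(\kappa)}\subseteq M$. Passing to the direct limit of the derived
supercompactness ultrapowers gives the usual normal form.

\begin{fact}[{\cite[Theorem 24.11 and its proof]{Kanamori}}]\label{tower}
If $\kappa$ is almost-huge, then there is such an embedding $j:V\to M$, with
$\lambda=j(\kappa)$, for which every element of $M$ has the form
$j(g)(j[\delta])$, where $\kappa\le\delta<\lambda$ and $g$ is a function on
$[\delta]^{<\kappa}$.
\end{fact}

The closure of $M$ implies that $\lambda$ is inaccessible and
$V_\lambda\subseteq M$. To represent an element of $j(V_\lambda)$ we may take
$g$ with values in $V_\lambda$, and then $g\in V_\lambda$. It follows that
\begin{equation}\label{small}
|j(V_\lambda)|=\lambda\qquad\text{and}\qquad\sup j[\lambda]=j(\lambda).
\end{equation}

\section{Collapsing with unique generics}\label{sec:collapse}

Fix a regular cardinal $\mu$ and an inaccessible $\lambda>\mu$. An
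\emph{entry} is a quadruple of ordinals $t=(\alpha,\gamma,i,v)$, where
$\alpha\in[\mu,\lambda)$ is regular, $i<\alpha$ and $v<\gamma<\lambda$. We
call $\alpha$ its \emph{column}, $(\alpha,\gamma,i)$ its \emph{cell} and $v$
its \emph{value}. For a set $p$ of entries, $\supp p$ is the set of their
columns, $\dom p$ is the set of their cells, and
\[
p_\alpha=\{((\gamma,i),v):(\alpha,\gamma,i,v)\in p\}.
\]

A \emph{coding function for $\lambda$} is an injection $c$ from the entries
into $\lambda$ such that each $c(t)$ is the successor of a regular cardinal
and is above all four coordinates of $t$. There are $\lambda$ entries, so one
can be chosen by recursion. Fix such a function $c$. Note that $c(t)=\nu^+$
implies $\nu\ge\mu$.

\begin{definition}\label{poset}
The poset $\P_\lambda$ consists of the sets $p$ of entries such that
\begin{enumerate}
\item[(a)] $|\supp p|<\mu$,
\item[(b)] $p_\alpha\in\Col(\alpha,{<}\lambda)$ for all $\alpha\in\supp p$, and
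\item[(c)] for every entry $t$, if $c(t)\in\supp p$ then $t\in p$.
\end{enumerate}
It is ordered by reverse inclusion.
\end{definition}

Clauses (a) and (b) describe the ${<}\mu$-support product of the posets
$\Col(\alpha,{<}\lambda)$, and all the coding is done by (c). This clause is
preserved by unions. Hence $\P_\lambda$ is ${<}\mu$-closed, and two conditions
are compatible exactly when they give the same values to their common cells.
Clause (c) places no restriction on the use of a column outside the range of
$c$, such as $\mu$ or an inaccessible cardinal. Clearly
$\P_\lambda\subseteq V_\lambda$.

\begin{lemma}\label{delta}
Suppose $X\subseteq\lambda$ is unbounded and $p^\xi\in\P_\lambda$ for
$\xi\in X$. There are an unbounded $X'\subseteq X$ and sets $s$ and $r$ such
that for all distinct $\xi,\eta\in X'$,
\[
\supp p^\xi\cap\supp p^\eta=s,\qquad p^\xi\cap p^\eta=r,\qquad
\dom p^\xi\cap\dom p^\eta=\dom r.
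\]
\end{lemma}

\begin{proof}
Thin out $X$ so that the supports form a $\Delta$-system with root $s$. Each
$p^\xi$ has at most $\max(\mu,\sup s)<\lambda$ cells in columns from $s$. Thin
out again so that these sets of cells form a $\Delta$-system with root $d$.
There are fewer than $\lambda$ ways to give values to the cells in $d$, so
$\lambda$ of the remaining conditions do so in the same way $r$.
\end{proof}

In particular, $\P_\lambda$ is $\lambda$-c.c. Since $p\mapsto p_\mu$ is a
projection onto $\Col(\mu,{<}\lambda)$, it forces $\lambda=\mu^+$.

We now show that an extension by $\P_\lambda$ determines which entries occur
in the generic. The following notion is a variant of the splitting property of
\cite[Section 2]{E1}. Say that a set $Z\subseteq\lambda$ in an extension of
$V$ is \emph{$\nu$-sparse} if it is unbounded in $\lambda$ and
\[
\text{for every $Y\in([\lambda]^{\nu^+})^V$ there is $y\in([Y]^{\nu})^V$
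with $y\cap Z=\emptyset$.}
\]
All cardinals here are computed in $V$. Thus whether $Z$ is $\nu$-sparse does
not depend on the extension in which we regard it.

\begin{lemma}\label{decode}
Let $t$ be an entry with $c(t)=\nu^+$, and let $G\subseteq\P_\lambda$ be
generic over $V$. Then $t\in\bigcup G$ if and only if $V[G]$ contains a
$\nu$-sparse set.
\end{lemma}

\begin{proof}
Put $\alpha=\nu^+$. Suppose first that $t\in\bigcup G$, and let
$Z=\{\gamma:(\alpha,\gamma,0,1)\in\bigcup G\}$. If $p$ is a condition
containing $t$, then we may extend $p_\alpha$ in any way we like within
$\Col(\alpha,{<}\lambda)$. By density, $Z$ is unbounded. Given
$Y\in[\lambda]^\alpha$ in $V$, use $|p_\alpha|\le\nu$ to choose
$y\in[Y\setminus\{0\}]^\nu$ with $(\gamma,0)\notin\dom p_\alpha$ for all
$\gamma\in y$. Adding the entries $(\alpha,\gamma,0,0)$ for $\gamma\in y$ to
$p$ forces $y\cap Z=\emptyset$. So $Z$ is $\nu$-sparse, again by density.

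For the converse, suppose $p$ forces that $t\notin\bigcup\dot G$ and that
$\dot Z\subseteq\lambda$ is unbounded. It is enough to find $q\le p$ forcing
that $\dot Z$ is not $\nu$-sparse. For unboundedly many $\xi<\lambda$ there is
$p^\xi\le p$ forcing $\xi\in\dot Z$. Take $X'$, $s$ and $r$ from
Lemma~\ref{delta}. No $p^\xi$ contains $t$, so $\alpha\notin s$ by (c).

Choose $Y\in[X']^\alpha$. Let $q$ consist of $r$ together with all entries of
$\bigcup_{\xi\in Y}p^\xi$ whose columns lie in $s$ and above $\alpha$. Then
$q$ is a condition. Indeed, (a) holds since $\supp q\subseteq s$. Clause (b)
holds since, for regular $\beta>\alpha$, a union of $\alpha$ pairwise
compatible members of $\Col(\beta,{<}\lambda)$ is in
$\Col(\beta,{<}\lambda)$. For (c), if $c(u)\in s$ then $u$ belongs to $p^\xi$
for all $\xi\in X'$, and so $u\in r$. Also $p\subseteq r\subseteq q$.

We claim that $q$ forces $\dot Z$ to meet every $y\in([Y]^\nu)^V$. Fix such a
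$y$ and any $q'\le q$. Let $d$ be the set of cells of $q'$ in columns
$\le\nu$. Since $\nu\ge\mu$ is regular, $|\supp q'|<\nu$ and $|d|<\nu$. For
$\xi\in y$, the sets $\supp p^\xi\setminus s$ are pairwise disjoint, and so
are the sets $\dom p^\xi\setminus\dom r$. Hence there is $\xi\in y$ with
\[
\supp p^\xi\cap\supp q'\subseteq s\qquad\text{and}\qquad
\dom p^\xi\cap d\subseteq\dom r.
\]
A cell common to $p^\xi$ and $q'$ therefore lies in a column $\beta\in s$, and
$\beta\ne\alpha$. If $\beta>\alpha$, the two conditions agree on it because
$p^\xi_\beta\subseteq q_\beta\subseteq q'_\beta$. If $\beta\le\nu$, they agree
on it because it is a cell of $r$. So $p^\xi\cup q'$ is a condition, and it
forces $\xi\in y\cap\dot Z$. This proves the claim.
\end{proof}

\begin{corollary}\label{unique}
If $G$ and $G'$ are $\P_\lambda$-generic over $V$ and $G'\in V[G]$, then
$G'=G$.
\end{corollary}

\begin{proof}
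A $\nu$-sparse set in $V[G']$ is also one in $V[G]$, so
$\bigcup G'\subseteq\bigcup G$ by Lemma~\ref{decode}. Every member of $G'$ is
thus compatible with every member of $G$. By genericity, $G'=G$.
\end{proof}

\section{Rigidity with saturation}\label{sec:ideal}

We need one more property of the forcing before turning to the embedding.

\begin{lemma}\label{project}
Suppose $\kappa\in(\mu,\lambda)$ is inaccessible and the restriction of $c$ to
$V_\kappa$ is a coding function for $\kappa$. Define $\P_\kappa$ from this
restriction. Then there is a projection
\[
\pi:\P_\lambda\to\P_\kappa*\dot\Col(\kappa,{<}\lambda)
\]
such that the first coordinate of $\pi(p)$ is $p\cap V_\kappa$.
\end{lemma}

\begin{proof}
If $c(t)<\kappa$ then $t\in V_\kappa$. It follows that
$\P_\kappa\subseteq\P_\lambda$ and that $p\cap V_\kappa\in\P_\kappa$ for all
$p\in\P_\lambda$.

For $0<\gamma<\lambda$ there are, up to forced equality, fewer than $\lambda$
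many $\P_\kappa$-names for ordinals below $\gamma$. List them, with
repetitions allowed, as $\langle\tau^\gamma_v:v<\gamma^*\rangle$, where the
ordinals $\gamma^*<\lambda$ are chosen to be distinct. For
$q\in\Col(\kappa,{<}\lambda)^V$, let $\tilde q$ name the function
\[
(\gamma,i)\mapsto\tau^\gamma_{q(\gamma^*,i)}
\qquad\text{for }(\gamma^*,i)\in\dom q.
\]
Set $\pi(p)=(p\cap V_\kappa,\widetilde{p_\kappa})$. This map preserves the
order and the top element.

Suppose $(p',\dot u)\le\pi(p)$. As $\P_\kappa$ is $\kappa$-c.c., there is
$a\subseteq(\lambda\setminus\{0\})\times\kappa$ of size ${<}\kappa$ which is
forced to contain $\dom\dot u$. Extend $p_\kappa$ to
$q\in\Col(\kappa,{<}\lambda)^V$ as follows. For each $(\gamma,i)\in a$ with
$(\gamma^*,i)\notin\dom p_\kappa$, let $q(\gamma^*,i)$ be some $v$ such that
$\tau^\gamma_v$ is forced to equal $\dot u(\gamma,i)$ whenever the latter is
defined. Since $p'\Vdash\dot u\supseteq\widetilde{p_\kappa}$, we get
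$p'\Vdash\tilde q\supseteq\dot u$.

An entry is in $V_\kappa$ if and only if its cell is, so $p\cup p'$ is a
condition with $(p\cup p')\cap V_\kappa=p'$. Let $p''$ result from enlarging
its column $\kappa$ to $q$. Then $p''\in\P_\lambda$, because $\kappa$ is not
in the range of $c$. We have $p''\le p$ and
$\pi(p'')=(p',\tilde q)\le(p',\dot u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $j:V\to M$ and $\lambda=j(\kappa)$ as in Fact~\ref{tower}. Define
$\P_\kappa$ from a coding function $c_0$ for $\kappa$. Since
$V_\lambda\subseteq M$, the map $c=j(c_0)$ is a coding function for $\lambda$
in $V$, its restriction to $V_\kappa$ is $c_0$, and $j(\P_\kappa)$ is the
poset $\P_\lambda$ defined from $c$ in $V$. So all of
Section~\ref{sec:collapse} applies to $j(\P_\kappa)$ over $V$. Let $\pi$ be
given by Lemma~\ref{project}.

Let $G*H$ be generic over $V$ for the ${<}\mu$-closed poset
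$\P_\kappa*\dot\Col(\kappa,{<}\lambda)$, and put $W=V[G*H]$. In $W$ we have
$\kappa=\mu^+$ and $\lambda=\kappa^+$. Counting nice names gives
$2^\mu=\kappa$ in $V[G]$, hence in $W$, and $2^\kappa=\lambda$ in $W$. The
forcing adds no ${<}\mu$-sequences and has a dense subset of size $\lambda$,
so it preserves $\GCH$.

In $W$, let $\B$ be the Boolean completion of $\R=\pi^{-1}[G*H]$. We will find
an ideal whose quotient is dense in $\B$, and then show that $\B$ is rigid.

\medskip\noindent\emph{Lifting the embedding.}
Let $\hat G\subseteq\R$ be generic over $W$. By Fact~\ref{forcing}, $\hat G$ is
$\P_\lambda$-generic over $V$, $W[\hat G]=V[\hat G]$, and $M[\hat G]$ is closed
under ${<}\lambda$-sequences in $V[\hat G]$. As $\pi[\hat G]$ generates $G*H$,
we have $j[G]=G\subseteq\hat G$. So $j$ lifts to $j:V[G]\to M[\hat G]$.

Work in $V[\hat G]$. For $\gamma\le\lambda$ let
$\Q_\gamma=\Col(\lambda,{<}j(\gamma))^{M[\hat G]}$ and
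\[
m_\gamma=\bigcup\{j(q):q\in H\cap\Col(\kappa,{<}\gamma)^{V[G]}\}.
\]
Then $m_\lambda$ is a function, and $m_\gamma$ is its restriction to
$j(\gamma)\times\lambda$. For $\gamma<\lambda$ the union has fewer than
$\lambda$ terms, so $m_\gamma\in\Q_\gamma$ by the closure of $M[\hat G]$. In
$M[\hat G]$ the cardinal $j(\lambda)$ is inaccessible and $\Q_\lambda$ is
$j(\lambda)$-c.c. Hence each maximal antichain of $\Q_\lambda$ in $M[\hat G]$
has a name in $j(V_\lambda)$ and, by \eqref{small}, is contained in
$\Q_\gamma$ for some $\gamma<\lambda$. By \eqref{small} again, we may list
these antichains as $\langle D_\zeta:\zeta<\lambda\rangle$.

Build a descending sequence $\langle r_\zeta:\zeta<\lambda\rangle$ in
$\Q_\lambda$ such that each $r_\zeta\cup m_\lambda$ is a function. Start with
$r_0=\emptyset$ and take unions at limits, using the closure of $M[\hat G]$.
Given $r_\zeta$, pick $\gamma\in[\zeta,\lambda)$ with
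$D_\zeta\cup\{r_\zeta\}\subseteq\Q_\gamma$, and let $r_{\zeta+1}\in\Q_\gamma$
extend $r_\zeta\cup m_\gamma$ and some member of $D_\zeta$. Then
$r_{\zeta+1}\cup m_\lambda$ is a function, since $r_{\zeta+1}$ contains the
restriction of $m_\lambda$ to $j(\gamma)\times\lambda$. The sequence generates
a filter $\hat H$ which is $\Q_\lambda$-generic over $M[\hat G]$ and contains
$j[H]$. Thus, in $W[\hat G]$, the embedding lifts to
$j:W\to M[\hat G*\hat H]$.

\medskip\noindent\emph{The ideal.}
In $W$, fix a $\B$-name for such an $\hat H$, and thereby for the lifted
embedding. Define a Boolean homomorphism $e:\mathcal P(\kappa)\to\B$ by
\[
e(A)=\|\kappa\in j(A)\|,
\]
and let $I$ be its kernel. Because $j$ is forced to have critical point
$\kappa$, the ideal $I$ is proper, $\kappa$-complete and normal, and contains
the bounded sets. The map $e$ embeds $\mathcal P(\kappa)/I$ into $\B$, which is
$\lambda$-c.c.\ by Fact~\ref{forcing}. So $I$ is saturated.

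To see that the range of $e$ is dense, let $p\in\R$. Write $p=j(g)(j[\delta])$
as in Fact~\ref{tower}. In $W$, take a bijection $h:\kappa\to\delta$ and put
\[
A=\{\xi<\kappa:h[\xi]\in\dom g\text{ and }g(h[\xi])\in G\}.
\]
It is forced that $j(h)[\kappa]=j[\delta]$ and $j(G)=\hat G$. Therefore
$e(A)=\|p\in\hat G\|$, and such values are dense in $\B$.

\medskip\noindent\emph{Rigidity.}
By density, every automorphism of $\mathcal P(\kappa)/I$ extends to its
completion $\B$. So let $\sigma\in W$ be an automorphism of $\B$, and let
$K\subseteq\B$ be any ultrafilter generic over $W$. Then $\sigma[K]\in W[K]$ is
also generic over $W$. Let $\hat G$ and $\hat G'$ be the $\R$-generic filters
corresponding to $K$ and $\sigma[K]$. Both are $\P_\lambda$-generic over $V$,
and $\hat G'\in W[K]=V[\hat G]$. Corollary~\ref{unique} gives
$\hat G'=\hat G$, and hence $\sigma[K]=K$. Thus for each $b\in\B$ it is forced
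that $b\in K$ if and only if $\sigma(b)\in K$. This means that $\sigma(b)=b$.
\end{proof}

\section{The role of $\GCH$}\label{sec:gch}

The statement of \cite[Theorem 3]{CE} asks for a ${<}\mu$-distributive
extension satisfying $\GCH$, and leaves the assumption on the ground model
implicit. Theorem~\ref{main} yields such an extension whenever this is
possible at all.

\begin{observation}
Let $\kappa$ be almost-huge and let $\mu<\kappa$ be regular. The following are
equivalent.
\begin{enumerate}
\item $2^\theta=\theta^+$ for every infinite cardinal $\theta$ with
$\theta^+<\mu$.
\item Some ${<}\mu$-distributive extension, possibly by class forcing,
satisfies $\GCH$ and has a rigid saturated ideal on $\mu^+$.
\end{enumerate}
\end{observation}

\begin{proof}
If $\theta^+<\mu$, a ${<}\mu$-distributive forcing adds no
$\theta^+$-sequences, so it cannot change the truth value of
$2^\theta=\theta^+$. Hence (2) implies (1).

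Assume (1), and let $W$ and $I$ be as above. Then $\GCH$ holds below $\lambda$
in $W$. The only case left to check is $\theta^+=\mu$, where
$\mathcal P(\theta)^W=\mathcal P(\theta)^V$ has size less than $\kappa=\mu^+$.
Over $W$, force $\GCH$ at all cardinals $\theta\ge\lambda$ with the usual
Easton-support iteration of the posets ${\rm Add}(\theta^+,1)$. This adds no
$\lambda$-sequences. Since $2^\kappa=\lambda$ in $W$, the algebra
$\mathcal P(\kappa)/I$ is unchanged and gains no antichains or automorphisms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CE} B.~Cody and M.~Eskew, \emph{Rigid ideals}, Israel J. Math.
\textbf{224} (2018). Theorem numbers refer to arXiv:1606.00040.

\bibitem{Cummings} J.~Cummings, \emph{Iterated forcing and elementary
embeddings}, Handbook of Set Theory, Springer, 2010.

\bibitem{E1} M.~Eskew, \emph{More rigid ideals}, Israel J. Math.
\textbf{233} (2019). arXiv:1901.02075.

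\bibitem{Foreman} M.~Foreman, \emph{Ideals and generic elementary embeddings},
Handbook of Set Theory, Springer, 2010.

\bibitem{Duality} M.~Foreman, \emph{Calculating quotient algebras of generic
embeddings}, Israel J. Math. \textbf{193} (2013).

\bibitem{FM} S.-D.~Friedman and M.~Magidor, \emph{The number of normal
measures}, J. Symbolic Logic \textbf{74} (2009).

\bibitem{Kanamori} A.~Kanamori, \emph{The Higher Infinite}, second edition,
Springer, 2003.

\bibitem{Kunen} K.~Kunen, \emph{Saturated ideals}, J. Symbolic Logic
\textbf{43} (1978).

\bibitem{Larson} P.~Larson, \emph{A uniqueness theorem for iterations},
J. Symbolic Logic \textbf{67} (2002).

\bibitem{Shioya} M.~Shioya, \emph{A new saturated filter}, RIMS
K\^oky\^uroku \textbf{1595} (2008).

\bibitem{Tsukuura} K.~Tsukuura, \emph{The extent of saturation of induced
ideals}, arXiv:2201.02364.

\bibitem{Woodin} W.~H.~Woodin, \emph{The Axiom of Determinacy, Forcing Axioms,
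and the Nonstationary Ideal}, de Gruyter, 1999.

\end{thebibliography}

\end{document}
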